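# The Chern character of a smooth algebra

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $A$ be an associative algebra over a field $k$. Assume it is *smooth* in the sense of Kontsevich and Rosenberg [KR], that is, finitely generated and quasi-free [CQ1]. The subject of this paper is the Chern character

$$
\begin{aligned}
ch_0&:K_0(A)\to A_\natural=A/[A,A], & [e]&\mapsto \operatorname{tr}e,\\
ch_1&:K_1(A)\to \Omega^1A_\natural=\Omega^1A/[A,\Omega^1A], & [u]&\mapsto d\log u=\operatorname{tr}(u^{-1}du).
\end{aligned}
$$

Write $L_n(A)$ for the image of $ch_n$. We show (Th. 5.0) that $L_0(A)$ and $L_1(A)$ have finite rank, that they are finite if $\operatorname{char}k>0$, and that the natural maps

$$
L_0(A)\otimes_{\mathbb Z}k\longrightarrow A_\natural,\qquad L_1(A)\otimes_{\mathbb Z}k\longrightarrow \Omega^1A_\natural/dA \tag{0}
$$

are injective. In characteristic zero this says that the image of $K$-theory in periodic cyclic homology spans a finite dimensional subspace and defines a rational structure on it (Cor. 5.2):

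$$
ch(K_n(A))\otimes_{\mathbb Z}k\hookrightarrow HP_n(A)\qquad(n=0,1). \tag{1}
$$

The question of whether (1) holds comes from Kontsevich's lattice problem [K, Lecture 1]. Given a complex algebra $A$, he asks for a map to a nuclear Fréchet algebra which has the same $HP_*$, and whose $K$-theory is a lattice in $HP_*$. A solution forces (1). We prove (1) for every smooth algebra, with no assumption on its representations. This is the part of the problem which concerns algebraic classes. We do not construct the Fréchet algebra, and we do not know whether $HP_*(A)$ is itself finite dimensional.

The proof rests on lifting $A=F/I$, with $F$ free, to the pro-nilpotent extension $F/I^\infty$. This gives a Taylor expansion

$$
\ell:A\to A\langle\!\langle y_1,\dots,y_q\rangle\!\rangle \tag{2}
$$

whose coefficients have degrees growing only linearly. The first order term of (2) bounds the degree of $ch_0$ (Th. 2.0). In characteristic $p$ the term of order $p$ gives a Cartier operator. This operator fixes Chern characters and divides degrees by $p$, up to a bounded error (Th. 3.0). To use it in characteristic zero we must know that reduction modulo $p$ creates no new relations of low degree. Since smooth algebras are rarely noetherian, the usual generic flatness theorems do not apply, and we prove a substitute (Th. 4.0).

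For a smooth affine curve, (1) is classical and follows by taking residues. The lattice problem was made into a precise conjecture for smooth and proper dg categories by Blanc [B]. Konovalov [Ko] proved the lattice property for several classes, among them proper connective dg algebras. To our knowledge neither (1) nor the finiteness of the rank was known for general smooth algebras.

We borrow several techniques. The lifting to $F/I^\infty$ is due to Cuntz and Quillen [CQ1], and degree bounds for such liftings are used in [CMM]. Noncommutative power series thickenings, and the recovery of a $1$-form from its first order variation, appear in [C, 3.4 and Lemma 6.1]. Defining a Cartier map by means of cyclically invariant tensors is Kaledin's idea [Ka]. Proving rationality of traces by Frobenius goes back to Zalesskii [Z]. Lemma 4.2 is a version with torsion of a theorem of Lewin [Le], and the second half of the proof of 4.4 is a Newton step in the manner of Elkik [E].

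Section 1 constructs the expansion (2). Section 2 bounds the ranks of projective modules. The Cartier operator is studied in section 3, and reduction modulo $p$ in section 4. Section 5 contains the proof of (0), two consequences, and examples showing what fails without smoothness.

## 1. Taylor expansions

**Presentations 1.0.** Algebras are associative and unital. Let $F=k\langle x_1,\dots,x_q\rangle$ and $A=F/I$. Write $F_n$ for the polynomials of degree $\le n$, $A_n$ for their image in $A$, and $I_n=I\cap F_n$. Note that $[A,A]=\sum_i[A,x_i]$.

The algebra $A$ is quasi-free if and only if $F/I^2\to A$ has a multiplicative section [CQ1]. This means that there are an integer $c\ge1$ and elements $r_i\in I_{c+1}$ such that the endomorphism

$$\phi:F\to F,\qquad \phi(x_i)=x_i+r_i$$

maps $I$ into $I^2$. We then say that the presentation *has bound $c$*. Let $\theta$ be the derivation of $F$ with $\theta(x_i)=r_i$. Then $\phi\equiv1+\theta$ modulo $I^2$, so the condition can also be written $(1+\theta)I\subset I^2$. It is preserved by extension of the ground field.

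From now on $A=F/I$ is a presentation with bound $c$, and the $r_i$ are fixed.

**Lemma 1.1.** *Put $G_n=\sum_{j\ge0}I^j\cap F_{n+2cj}$. There is an algebra homomorphism $l:A\to\hat F=\lim_mF/I^m$ which splits the projection, is induced by $\phi$ modulo $I^2$, and for all $m,n$ maps $A_n$ into the image of $G_n$ in $F/I^m$.*

*Proof.* We have $\phi^N(I)\subset I^{2^N}$ and $\phi^{N+1}f-\phi^Nf=\phi^N(\phi f-f)\in I^{2^N}$. Hence the $\phi^N$ converge to a homomorphism $F\to\hat F$ which kills $I$. Let $l$ be the induced map. It is enough to check that $\phi(G_n)\subset G_n$.

Write $\phi=\sum_h\phi_h$, where $\phi_h$ replaces $h$ letters of a word by the corresponding $r_i$ in all possible ways. Then $\phi_h(F_m)\subset I^h\cap F_{m+ch}$. Let $f\in I^j\cap F_{n+2cj}$. For $h\ge2j$ we get $\phi_hf\in I^h\cap F_{n+2ch}$. The sum of the remaining terms has degree at most $n+4cj$. It lies in $I^{2j}$, because $\phi f$ and all the terms with $h\ge 2j$ do. Thus $\phi f\in G_n$. ∎

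**Power series 1.2.** Let

$$B=A\langle\!\langle y_1,\dots,y_q\rangle\!\rangle=\prod_{j\ge0}B_j$$

be the completion of the free product $A*k\langle y_1,\dots,y_q\rangle$. The part $B_j$ of *weight* $j$ is spanned by the monomials $a_0y_{i_1}a_1\cdots y_{i_j}a_j$. Such a monomial has *degree $\le m$* if $a_h\in A_{m_h}$ with $\sum m_h\le m$. We say that $f\in B$ has *type $(n,s)$* if each component $f_j$ is a sum of monomials of degree $\le n+sj$. A product of elements of types $(n,s)$ and $(n',s)$ has type $(n+n',s)$.

The homomorphism $F\to B$, $x_i\mapsto x_i+y_i$, sends $I^j$ to elements of weight $\ge j$. So it extends to $\hat F$. Its composite with $l$ is the *Taylor expansion* $\ell:A\to B$. We have $\ell(a)_0=a$, and

$$
\text{every element of }\ell(A_n)\text{ has type }(n,2c-1). \tag{3}
$$

Indeed, an element of $I^h\cap F_{n+2ch}$ contributes to weight $j$ only if $h\le j$, and its contribution has degree at most $n+2ch-j$.

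We write $\ell(a)_1=\sum_ia_i'y_ia_i''$, where each $a_i'\otimes a_i''$ stands for an element of $A\otimes A$. The map $a\mapsto\ell(a)_1$ is a derivation. If $f\in F$ represents $a$, then $\ell(a)_1$ is the weight one part of $(\phi f)(x+y)$. Since $\phi f$ also represents $a$, the Leibniz rule gives

$$
Da=\sum_ia_i'\,(Dx_i)\,a_i'' \tag{4}
$$

for every derivation $D$ of $A$ with values in a bimodule.

## 2. Ranks of projective modules

In this section the characteristic is arbitrary, and only the first order term of $\ell$ is used.

**Theorem 2.0.** *The group $L_0(A)$ is contained in the image of $A_{2c}$ in $A_\natural$.*

*Proof.* We may assume $A\ne0$. Let $M$ be a finitely generated projective right module. Choose a finite dimensional generating subspace $M_0$, and put $M_j=M_0A_j$. Let $\mu:M\otimes A\to M$ be the action, and $K$ the kernel of its restriction to $M_0\otimes A$. Then $K$ is finitely generated projective, and $ch_0[M]=\dim M_0-ch_0[K]$. So it suffices to bound $ch_0[K]$.

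Choose a basis of $M$ which contains a basis of each $M_j$. For a basis vector $m$, let $|m|$ be the least $j$ with $m\in M_j$. Choose an $A$-linear map $\rho:M\otimes A\to M_0\otimes A$ with

$$\mu\rho=\mu,\qquad \rho(m\otimes1)\in M_0\otimes A_{|m|}.$$

It is the identity on $M_0\otimes A$. Let $E=(M\otimes A)^q$, and write $m\epsilon_ia$ for $m\otimes a$ in the $i$-th summand. Define $\pi:E\to K$ and $\iota:K\to E$ by

$$
\pi(m\epsilon_ia)=\rho(mx_i\otimes a-m\otimes x_ia),\qquad
\iota\Big(\sum m\otimes a\Big)=-\sum\sum_i(ma_i')\epsilon_ia_i''.
$$

The map $\pi$ is $A$-linear. So is $\iota$, because $a\mapsto\ell(a)_1$ is a derivation and $\sum ma=0$ for elements of $K$. Formula (4) with $Da=a\otimes1-1\otimes a$ gives

$$\pi\iota\Big(\sum m\otimes a\Big)=-\rho\sum(ma\otimes1-m\otimes a)=\sum m\otimes a.$$

Hence $\iota\pi$ is an idempotent endomorphism of the free module $E$, with image isomorphic to $K$. This image lies in the span of finitely many basis vectors $m\epsilon_i$. Therefore $ch_0[K]$ is the sum of the finitely many nonzero diagonal entries of $\iota\pi$.

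Let $|m|=j$. Then $\pi(m\epsilon_i)\in M_0\otimes A_{j+1}$. By (3), each component of $\iota\pi(m\epsilon_i)$ lies in

$$\sum_{h+h'\le j+2c}M_h\otimes A_{h'}.$$

Only the terms with $h\ge j$ involve the basis vector $m$. Thus every diagonal entry lies in $A_{2c}$. ∎

## 3. The Cartier operator

In this section $k$ is perfect of characteristic $p>0$. We prove the following theorem, in which none of the bounds depends on $p$.

**Theorem 3.0.**

*i) Let $u\in GL_r(A)$ and $v=u^{-1}$. Put $\xi_i(u)=\sum_{\alpha,\beta}(u_{\beta\alpha})_i''\,v_{\alpha\beta}\,(u_{\beta\alpha})_i'$. Then $d\log u=\sum_i\xi_i(u)\,dx_i$ and $\xi_i(u)\in A_{4c}$.*

*ii) Let $u_j$ be invertible matrices and $\lambda_j\in k$. If $\sum_j\lambda_j\,d\log u_j\in dA$, then $\sum_j\lambda_j^{1/p}\,d\log u_j=0$.*

*iii) Let $e_j$ be idempotent matrices with entries in $A_n$. If $\sum_j\lambda_j\operatorname{tr}e_j\in\sum_i[A_n,x_i]$, then*

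$$\sum_j\lambda_j^{1/p}\operatorname{tr}e_j\in\sum_i[A_{3n+2c},x_i].$$

We first construct the operator and list its properties.

**Relative forms 3.1.** Put $T_j=B_j/[A,B_j]$ for $j\ge1$. Then $T_1=\bigoplus_iAy_i$, and multiplication identifies $T_1^{\otimes j}$ with $T_j$. Let $\sigma$ be the cyclic permutation of the factors. The quotient $\bar T_j=T_j/(1-\sigma)T_j$ is the weight $j$ part of $A*k\langle y\rangle$ modulo all commutators.

Consider the space spanned by bilinear symbols $f\,dh$, with $f,h\in A*k\langle y\rangle$, subject to

$$f\,d(hh')=fh\,dh'+h'f\,dh,\qquad f\,da=0\quad(a\in A).$$

It is graded by weight. Let $W(B)=\prod_{j\ge1}W_j$ be its completion. Every element of $W(B)$ is uniquely of the form $\sum f_i\,dy_i$, and $f\,dy_i\mapsto fy_i$ identifies $W_j$ with $T_j$. Under this identification:

- $dh=(1+\sigma+\dots+\sigma^{j-1})h$ for $h\in B_j$;
- the map $b:W_j\to T_j$, $b(f\,dh)=[f,h]$, is $1-\sigma$;
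- the projection $\natural:W_j\to\bar T_j$ sends $f\,dh$ to $m\cdot fh$ when $h\in B_m$.

We call $\omega\in W(B)$ a *cycle* if $b\omega=0$. Types are defined for forms as in 1.2. If $f$ and $h$ have types $(n,s)$ and $(n',s)$, then $f\,dh$ has type $(n+n',s)$.

Choose a basis $\{w\}$ of $T_1$ which contains a basis of each $\bigoplus_iA_my_i$. If $\omega$ is a cycle, then $\omega_p\in T_1^{\otimes p}$ is $\sigma$-invariant. So it equals $\sum_w\lambda_ww^{\otimes p}$ plus a combination of sums over free orbits of basis tensors. The latter vanish in $\bar T_p$, while the $w^{\otimes p}$ are linearly independent there. Hence there is a unique $C\omega\in T_1$ with

$$
(C\omega)^p=\natural\,\omega_p\quad\text{in }\bar T_p, \tag{5}
$$

namely $C\omega=\sum_w\lambda_w^{1/p}w$.

We shall use two standard facts about algebras of characteristic $p$. The $p$-th power induces an additive map modulo commutators, and $\operatorname{tr}(X^p)\equiv(\operatorname{tr}X)^p$ modulo commutators for every square matrix $X$.

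**Lemma 3.2.**

*i) $C$ is additive, $C(\lambda\omega)=\lambda^{1/p}C\omega$, and $C(dh)=0$.*

*ii) If a cycle $\omega$ has type $(n,s)$, then $C\omega\in\bigoplus_iA_my_i$ with $m=\lfloor n/p\rfloor+s$.*

*iii) If $v\in GL_r(B)$, then $d\log v$ is a cycle and $C(d\log v)=(d\log v)_1$.*

*iv) Let $B'$ be another power series algebra over $A$. Let $\gamma:B\to B'$ be a continuous homomorphism which fixes $A$ and sends each $y_i$ to a series without constant term. Let $\gamma_1$ be the homomorphism fixing $A$ with $\gamma_1(y_i)=\gamma(y_i)_1$. Then $C(\gamma\omega)=\gamma_1(C\omega)$ for every cycle $\omega$.*

*Proof.* Part i) follows from (5), since $\natural(dh)_p=p\,h_p=0$. For ii), note that $\lambda_w\ne0$ forces $p\deg w\le n+sp$.

For iii), we have $b(d\log v)=\operatorname{tr}(v^{-1}v)-\operatorname{tr}(vv^{-1})=0$. The map $d\log$ is a homomorphism and kills $GL_r(A)$. Modulo weights $>p$, the matrix $v$ is the product of an element of $GL_r(A)$ and matrices $1-X_j$, where $X_j\in M_r(B_j)$ and $1\le j\le p$. Now

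$$\natural\,d\log(1-X_j)=-j\sum_{m\ge1}\operatorname{tr}X_j^m.$$

This has a nonzero component of weight $p$ only for $j=1$. That component is $-\operatorname{tr}X_1^p=(-\operatorname{tr}X_1)^p$, and $-\operatorname{tr}X_1=(d\log v)_1$.

For iv), let $0<j<p$. Since $\omega_j$ is $\sigma$-invariant, $\omega_j=d(h/j)$ for any $h\in B_j$ representing it. By i), these components contribute to neither side. Nor do the components of weight $>p$. So we may assume $\omega=\omega_p=\sum f_i\,dy_i$. Then

$$\natural(\gamma\omega)_p=\gamma_1\Big(\sum f_iy_i\Big)=\gamma_1\big((C\omega)^p\big)=(\gamma_1C\omega)^p.\qquad∎$$

**Proof of Theorem 3.0.** The Taylor expansion induces a map $\ell:\Omega^1A_\natural\to W(B)$. Put $\nu(\omega)=(\ell\omega)_1$, so that

$$\nu(f\,da)=\sum_ia_i''fa_i'\,y_i.$$

By (4), if $\nu(\omega)=\sum\xi_iy_i$ then $\omega=\sum\xi_i\,dx_i$. In particular $\nu$ is injective. Moreover $\nu(d\log u)=\sum\xi_i(u)y_i$. These remarks hold over any field. In the present situation 3.2-iii) also gives

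$$
C\ell(d\log u)=\nu(d\log u). \tag{6}
$$

*Proof of i).* Let $n\ge0$ be least such that all $\xi_i(u)\in A_n$. By (3), the form $\ell(d\log u)=\sum\ell(\xi_i(u))\,d\ell(x_i)$ has type $(n+1,2c-1)$. By (6) and 3.2-ii),

$$n\le\frac{n+1}{p}+2c-1\le\frac{n+1}2+2c-1.$$

Hence $n<4c$.

*Proof of ii).* Apply $C\ell$, and use 3.2-i), (6) and the injectivity of $\nu$.

*Proof of iii).* Write $\sum_j\lambda_j\operatorname{tr}e_j=\sum_i[a_i,x_i]$ with $a_i\in A_n$. We shall turn this relation into a cycle. Put

$$g_j=\ell(e_j)e_j+(1-\ell(e_j))(1-e_j).$$

Then $g_j$ has constant term $1$, and $\ell(e_j)=g_je_jg_j^{-1}$. Since $\ell(e_j)$ is idempotent,

$$
e_j(g_j)_1e_j=e_j\,\ell(e_j)_1\,e_j=0. \tag{7}
$$

Put $s=2n+2c-1$. By (3), the entries of $g_j$ have type $(0,s)$, and hence so do those of $g_j^{-1}$. Consider the form

$$\omega=\sum_i\ell(a_i)\,d\ell(x_i)+\sum_j\lambda_j\operatorname{tr}(e_jg_j^{-1}dg_j).$$

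It has type $(n+1,s)$. The map $b$ sends the first sum to $\sum\lambda_j\operatorname{tr}\ell(e_j)$, and the second to $\sum\lambda_j(\operatorname{tr}e_j-\operatorname{tr}\ell(e_j))$. These cancel in positive weights, so $\omega$ is a cycle. By 3.2-ii),

$$C\omega=\sum_i\eta_iy_i\qquad\text{with }\eta_i\in A_{3n+2c}.$$

Next we restrict to inner deformations. Let $B'=A\langle\!\langle z\rangle\!\rangle$ and $G=1+z$. Define $\gamma:B\to B'$ by $\gamma(y_i)=Gx_iG^{-1}-x_i$. If $f\in F$ represents $a$, then $\gamma$ sends $f(x+y)$ to $GaG^{-1}$. Since $l(a)$ is a limit of representatives of $a$, we get $\gamma\ell(a)=GaG^{-1}$. It follows that

$$
\gamma\Big(\sum_i\ell(a_i)\,d\ell(x_i)\Big)=-\sum_i[a_i,x_i]\,G^{-1}dG=-\sum_j\lambda_j\operatorname{tr}(e_jG^{-1}dG).
$$

It also follows that $\gamma(g_j)=Gh_j$, where $h_j$ commutes with $e_j$. Put $v_j=e_jh_j+1-e_j$. Then

$$\gamma\operatorname{tr}(e_jg_j^{-1}dg_j)=\operatorname{tr}(e_jG^{-1}dG)+d\log v_j.$$

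Therefore $\gamma\omega=\sum_j\lambda_j\,d\log v_j$. We have $(h_j)_1=\gamma_1((g_j)_1)-z$. By (7), the weight one component of $d\log v_j$ is thus $-(\operatorname{tr}e_j)z\in Az$. Now 3.2-iii) and 3.2-iv) give

$$
-\sum_j\lambda_j^{1/p}(\operatorname{tr}e_j)\,z=C(\gamma\omega)=\sum_i\eta_i(zx_i-x_iz)=-\sum_i[\eta_i,x_i]\,z
$$

in $B_1'/[A,B_1']=Az$. This proves iii). ∎

## 4. Good reduction

A relation of low degree in $A$ may be derivable from the defining relations only by way of words of very high degree. So a priori new relations of low degree could appear modulo every prime. The goal of this section is to exclude this.

**Theorem 4.0.** *The ideal $I$ has a finite set of generators $f_1,\dots,f_N$ with the following property. For each $n$ there is a finitely generated subring $S\subset k$, containing the coefficients of the $f_h$ and the $r_i$, such that for every homomorphism $S\to\kappa$ to a field:*

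*i) the presentation $A^\kappa=\kappa\langle x_1,\dots,x_q\rangle/(f_1,\dots,f_N)$ has bound $c$, with the images of the same $r_i$;*

*ii) $\dim_\kappa A^\kappa_j=\dim_kA_j$ for all $j\le n$.*

The proof uses homogenization, and occupies the rest of the section.

**Graded ideals 4.1.** Let $\kappa$ be any field, and let $P=\kappa[t]\langle x_1,\dots,x_q\rangle$, with $t$ central and $\deg t=\deg x_i=1$. Let $J\subset P$ be a graded ideal. Setting $t=1$ identifies the homogeneous component $P_m$ with $F_m\subset F=\kappa\langle x\rangle$. It identifies the components of $J$ with an increasing chain of subspaces $J_m\subset F_m$.

Choose a basis of $F$ adapted to both chains $(F_m)$ and $(J_m)$. This gives a homogeneous $\kappa[t]$-basis $\{w_\alpha\}$ of $P$ and *orders* $o_\alpha\in\mathbb N\cup\{\infty\}$ such that

$$J=\bigoplus_\alpha t^{o_\alpha}\kappa[t]\,w_\alpha\qquad(t^\infty=0).$$

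We have

$$
\dim(F_j\cap J_m)=\#\{\alpha:\ \deg w_\alpha\le j,\ \deg w_\alpha+o_\alpha\le m\}. \tag{8}
$$

The $w_\alpha$ of infinite order and degree $\le j$ form a basis of the image of $F_j$ in $F/\bigcup_mJ_m$. For $h\ge0$ we shall use the ideal

$$J(h)=\{f\in P:t^hf\in J\}=\bigoplus_\alpha t^{\max(o_\alpha-h,0)}\kappa[t]\,w_\alpha.$$

Let $c\ge 1$. Call $J$ *$c$-smooth* if there is a $\kappa[t]$-linear derivation $\theta$ of $P$, homogeneous of degree $c$, such that $\theta P\subset J$ and $\Theta=t^c+\theta$ maps $J$ into $J^2$. Given that $\theta P\subset J$, it suffices to check the last condition on generators of $J$.

**Lemma 4.2.** *Let $J$ be any graded ideal, and let $f\in P$ be homogeneous with $t^hf\in J^2$. Then $f$ is a $\kappa$-linear combination of elements $t^aw_\beta w_\gamma$ of degree $\deg f$, with $a+h\ge\max(o_\beta,o_\gamma)$.*

*Proof.* Tensor products are over $\kappa[t]$. Let $\Omega=\ker(P\otimes P\to P)$ and $Df=f\otimes1-1\otimes f$. The elements $w_\beta(Dx_i)w_\gamma$ form a $\kappa[t]$-basis of $\Omega$. The submodule $J\Omega+\Omega J$ is spanned by their multiples by $t^{\min(o_\beta,o_\gamma)}$. It contains $D(J^2)$, and hence $t^hDf$. Therefore

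$$Df=\omega_1-\omega_2,\qquad\omega_1\in J(h)\Omega,\quad\omega_2\in\Omega J(h).$$

The element $f\otimes1-\omega_1=1\otimes f-\omega_2$ lies in $(J(h)\otimes P)\cap(P\otimes J(h))$. This intersection is spanned by the $t^aw_\beta\otimes w_\gamma$ with $a+h\ge\max(o_\beta,o_\gamma)$. Now apply the multiplication map and take the component of degree $\deg f$. ∎

**Corollary 4.3.** *The ideal $I$ is generated by $I_{c+1}$.*

*Proof.* Take $J_m=I_m$, so that every order is $0$ or $\infty$. Let $f\in I_m$ with $m>c+1$. Then $(1+\theta)f\in I^2\cap F_{m+c}$. Viewed in $P_{m+c}$, this element is multiplied into $J^2$ by some power of $t$. By 4.2 it lies in $\sum_{a+b\le m+c}I_aI_b$. In each such product one factor has degree at most $(m+c)/2<m$. Also $\theta f$ lies in the ideal generated by the $r_i$. The assertion follows by induction on $m$. ∎

**Proposition 4.4.** (Gap) *Given $c\ge1$, $n\ge c+1$ and $c_0\ge0$, there is an integer $K_0\ge c_0$ with the following property. Let $J$ be a $c$-smooth ideal over any field. If no $w_\alpha$ of degree $\le n$ has order in $(c_0,K_0]$, then none has finite order greater than $c_0$.*

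*Proof.* For an integer $K$, let $i$ be the least integer with $2^i\ge n+K+1$. Put

$$h=c_0+ic,\qquad K'=K-ic-h,\qquad D=n+K+1+c.$$

Since $i$ grows logarithmically, we can choose $K_0\ge c_0$ such that

$$
2K'>D\quad\text{and}\quad h+c\le K\qquad\text{for all }K\ge K_0. \tag{9}
$$

Suppose the conclusion fails. Among the basis elements of degree $\le n$ and finite order $>c_0$, choose one, $w$, of least order $K+1$. Then $K\ge K_0$.

*Step 1: the gap spreads to high degrees.* We claim that for every $j\ge0$,

$$
\deg w_\alpha\le c+2^j\ \Longrightarrow\ o_\alpha\le c_0+jc\ \text{ or }\ o_\alpha>K-jc. \tag{10}
$$

For $j=0$ this holds by the choice of $K$. Let $j\ge1$, and suppose that $\deg w_\alpha\le c+2^j$ and $o_\alpha\le K-jc$. We have $t^{o_\alpha}\Theta w_\alpha\in J^2$. By 4.2, $\Theta w_\alpha$ is a combination of terms $t^aw_\beta w_\gamma$ with

$$\deg w_\beta+\deg w_\gamma\le2c+2^j,\qquad a+o_\alpha\ge\max(o_\beta,o_\gamma).$$

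In each term one of the two factors has degree at most $c+2^{j-1}$, and the induction hypothesis applies to it. If its order is at most $c_0+(j-1)c$, the term lies in $J(c_0+(j-1)c)$. Otherwise its order exceeds $K-(j-1)c\ge o_\alpha+c$, and then $a>c$. Since $\Theta w_\alpha\equiv t^cw_\alpha$ modulo $J$, we obtain

$$t^cw_\alpha\in J(c_0+(j-1)c)+t^{c+1}P.$$

Comparing coefficients of $w_\alpha$ gives $o_\alpha\le c_0+jc$. This proves (10).

*Step 2: the gap doubles.* Let $M=\bigoplus_{o_\beta>h}\kappa[t]w_\beta$. The projection $M\to P/J(h)$ is onto, and its kernel is

$$M'=\bigoplus_{o_\beta>h}t^{o_\beta-h}\kappa[t]w_\beta.$$

We have $D\le c+2^i$. So by (10), every homogeneous element of $M'$ of degree $\le D$ lies in $t^{K'}M$.

As $M$ is free over $\kappa[t]$, left multiplication by each $x_r$ on $P/J(h)$ lifts to a $\kappa[t]$-linear endomorphism of $M$ of degree one. These lifts make $M$ a graded $P$-module with $JM\subset M'$. Let $m_0\in M$ be a lift of $1$ of degree zero.

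Let $f,f'\in J$ be homogeneous with $\deg f+\deg f'\le D$. Then $f'm_0=t^{K'}m$ for some homogeneous $m$, and $fm\in t^{K'}M$. Hence $ff'm_0\in t^{2K'}M$. By (9) this element is zero, since its degree is at most $D$.

Now $t^{K+1}\Theta w$ belongs to $J^2$ and has degree at most $D$. So it kills $m_0$. As $M$ has no $t$-torsion, $(\Theta w)m_0=0$. Thus $\Theta w\in J(h)$, and so $t^cw\in J(h)$. This means that $K+1\le h+c$, which contradicts (9). ∎

**Proof of Theorem 4.0.** Let $f_1,\dots,f_N$ span $I_{c+1}$ and include the $r_i$. They generate $I$ by 4.3. Regard them as elements of $P_{c+1}$ over $k$, and let $J$ be the ideal they generate.

For $c'\ge c$, consider the derivation of $P$ given by $x_i\mapsto t^{c'-c}r_i$. Because $(1+\theta)f_h\in I^2$ for each $h$, this derivation makes $J$ a $c'$-smooth ideal once $c'$ is large. That fact is expressed by finitely many identities in $P$. Let $S$ contain all their coefficients. Then for each $S\to\kappa$, the ideal $J^\kappa$ generated by the images of the $f_h$ is $c'$-smooth. Setting $t=1$ gives i).

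For ii) we may assume $n\ge c'+1$. Choose $c_0$ which bounds all finite orders of the basis elements of degree $\le n$ for $J$ over $k$. Let $K_0$ be given by 4.4 for $c'$, $n$ and $c_0$.

The dimensions (8) for $j\le n$ and $m\le n+K_0$ are computed by the ranks of finitely many matrices over $S$. After inverting finitely many nonzero minors, they are the same for $J^\kappa$ as for $J$. Hence in each degree $\le n$, the two ideals have the same number of basis elements of any given order $\le K_0$. By 4.4, $J^\kappa$ has no further elements of finite order in these degrees. So the numbers of elements of infinite order agree as well, which is ii). ∎

**Remark 4.5.** The conclusion persists when $S$ is enlarged. Put $A^S=S\langle x\rangle/(f_1,\dots,f_N)$. Then $A$ is the direct limit of the $A^S$, so any finite set of identities in $A$ holds in $A^S$ for large $S$.

Choose words whose classes form a basis of $A_n$, in such a way that those of length $\le j$ form a basis of $A_j$ for each $j\le n$. For large $S$, every word of length $j\le n$ is an $S$-linear combination in $A^S$ of chosen words of length $\le j$. By ii), the chosen words then give bases of all the $A_j^\kappa$ with $j\le n$. Thus linear algebra in $A_n$ specializes, coordinate by coordinate, to linear algebra in $A_n^\kappa$.

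## 5. The lattice theorem

We can now prove the result stated in the introduction.

**Theorem 5.0.** *Let $A$ be a smooth algebra over any field $k$, given by a presentation with bound $c$.*

*i) $L_0(A)$ lies in the image of $A_{2c}$, and $L_1(A)\subset\sum_iA_{4c}\,dx_i$.*

*ii) The maps $L_0(A)\otimes_{\mathbb Z}k\to A_\natural$ and $L_1(A)\otimes_{\mathbb Z}k\to\Omega^1A_\natural/dA$ are injective.*

*Consequently, if $k_0$ is the prime field, then*

$$\dim_{k_0}L_0(A)\otimes k_0\le\dim A_{2c},\qquad\dim_{k_0}L_1(A)\otimes k_0\le q\dim A_{4c}.$$

We need the following form of a theorem of Kronecker.

**Lemma 5.1.** *Let $S$ be a finitely generated domain of characteristic zero, and let $\lambda\in S$. If the image of $\lambda$ in $S/\mathfrak m$ lies in the prime field for every maximal ideal $\mathfrak m$, then $\lambda\in\mathbb Q$.*

*Proof.* By Chevalley's theorem, every closed point of some dense open subset of $\operatorname{Spec}\mathbb Z[\lambda]$ lifts to a closed point of $\operatorname{Spec}S$. So all these points have prime residue fields. This is impossible if $\lambda$ is transcendental. If $\lambda$ is algebraic, almost all primes split completely in $\mathbb Q(\lambda)$, and Chebotarev's theorem gives $\mathbb Q(\lambda)=\mathbb Q$. ∎

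**Proof of Theorem 5.0.** The first half of i) is Theorem 2.0. To treat ii), take idempotent matrices $e_1,\dots,e_s$ and invertible matrices $u_1,\dots,u_s$. Consider the following subspaces of $k^s$:

$$
\begin{aligned}
U&=\Big\{\lambda:\sum\lambda_j\operatorname{tr}e_j\in[A,A]\Big\},\\
V&=\Big\{\lambda:\sum\lambda_j\,d\log u_j=0\Big\},\\
V'&=\Big\{\lambda:\sum\lambda_j\,d\log u_j\in dA\Big\}\supset V.
\end{aligned}
$$

Assertion ii) says that, for all such choices, $V=V'$ and both $U$ and $V$ are defined over $k_0$. A subspace is defined over $k_0$ if and only if its reduced echelon basis has entries in $k_0$.

*Positive characteristic.* We may extend scalars and assume that $k$ is perfect. Then the second half of i) is 3.0-i). By 3.0-ii) and 3.0-iii), the semilinear bijection $(\lambda_j)\mapsto(\lambda_j^{1/p})$ maps $V'$ into $V$ and $U$ into $U$. Counting dimensions, we get $V'=V$. The bijection preserves $U$ and $V$, so it fixes their reduced echelon bases. These therefore have entries in $\mathbb F_p$.

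*Characteristic zero.* In each of the three arguments below we first choose $n$. We then choose $S$ as in 4.0 and 4.5, large enough that the matrices, vectors and identities in question are defined over $A^S$. The letter $\kappa$ denotes the residue field of an arbitrary maximal ideal of $S$. It is finite, so section 3 applies to $A^\kappa$.

Let $u$ be an invertible matrix, and choose polynomial representatives for the entries of $u$ and $u^{-1}$. By 1.2, the elements $\xi_i(u)$ are represented by polynomials obtained from these and from the $r_i$ by universal formulas. Let $n\ge 4c$ bound the degrees of these polynomials. By 3.0-i), the coordinates of $\xi_i(u)$ on the basis words of length $>4c$ vanish in every $\kappa$. The Jacobson radical of $S$ is zero, so they vanish in $S$. This completes the proof of i).

Next let $n$ bound the degrees of the polynomials representing all the $\xi_i(u_j)$. The map $\nu$ is injective over every field. Hence $V$ is the kernel of the matrix of coordinates of the $\xi_i(u_j)$, and its analogue $V^\kappa$ is the kernel of the reduction of that matrix. After inverting a minor we have $\dim V^\kappa=\dim V$. The reduced echelon basis of $V'$ reduces to linearly independent vectors of $V'^\kappa$, and $V'^\kappa=V^\kappa$ by the case already treated. Thus $V'=V$, and this basis reduces to the reduced echelon basis of $V^\kappa$. The latter has entries in the prime field. By 5.1, $V$ is defined over $\mathbb Q$.

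Finally consider $U$. Put

$$U(m)=\Big\{\lambda:\sum_j\lambda_j\operatorname{tr}e_j\in\sum_i[A_m,x_i]\Big\}.$$

Choose $n_0$ such that the $e_j$ have entries in $A_{n_0}$ and $U(n_0)=U$. Set $m=3n_0+2c$ and $n=m+1$. The dimension of $U(m)=U$ is computed by the ranks of two matrices of coordinates in $A_n$. After inverting minors we therefore have $\dim U^\kappa(m)=\dim U$.

So the reduced echelon basis of $U$ reduces to that of $U^\kappa(m)$. Each vector $\bar\lambda$ of the latter basis lies in $U^\kappa(n_0)$. By 3.0-iii), $\bar\lambda^{1/p}$ lies in $U^\kappa(m)$. It has the same pivot coordinates as $\bar\lambda$, so it equals $\bar\lambda$. By 5.1, $U$ is defined over $\mathbb Q$. ∎

**Corollary 5.2.** *Let $A$ be smooth over a field $k$ of characteristic zero, and let $n=0$ or $1$. The image of $ch:K_n(A)\to HP_n(A)$ has finite rank, and $ch(K_n(A))\otimes_{\mathbb Z}k\to HP_n(A)$ is injective.*

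*Proof.* For a quasi-free algebra, $HP_*$ is the homology of the $X$-complex [CQ2]. That is,

$$HP_0(A)=\ker(d:A_\natural\to\Omega^1A_\natural),\qquad HP_1(A)=\ker(b:\Omega^1A_\natural\to A)/dA.$$

Under these identifications the Chern character is given by $\operatorname{tr}e$ and $d\log u$, up to normalization. Now apply 5.0. ∎

**Corollary 5.3.** (Theorem of the base) *Let $A$ be smooth over a field of characteristic zero. Call a class in $K_0(A)$ numerically trivial if it is killed by $[P]\mapsto\dim(P\otimes_AM)$ for every finite dimensional left module $M$. Then $K_0(A)$ modulo numerically trivial classes is a finitely generated free abelian group.*

*Proof.* The integer $\dim(P\otimes_AM)$ is the value of the character of $M$ on $ch_0[P]$. So the group in question is a quotient of $L_0(A)$, and has finite rank. It is also a subgroup of a product of copies of $\mathbb Z$. Having finite rank, it embeds in a finite subproduct. ∎

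**Examples 5.4.** Both parts of the theorem fail for general finitely presented algebras.

Let $A_\lambda=\mathbb C\langle x,y,e\rangle/(e^2-e,\ [x,y]-e+\lambda)$. If $\lambda$ is a rational number in $(0,1)$, this algebra has a nonzero finite dimensional representation, because every matrix of trace zero is a commutator. By specialization it follows that $1\notin[A_\lambda,A_\lambda]$ when $\lambda$ is transcendental. For such $\lambda$ we have $ch_0[e]=\lambda\,ch_0[1]\neq0$, so 5.0-ii) fails. The theorem also shows that a smooth complex algebra which receives a homomorphism from this $A_\lambda$ has no trace $\tau$ with $\tau(1)\ne0$.

Leary [L] constructed a group $\Gamma$ which has a subgroup of finite index with a finite classifying space, and infinitely many conjugacy classes of elements of order $6$. Each element of finite order is a linear combination of idempotents of $\mathbb C[\Gamma]$. So $L_0(\mathbb C[\Gamma])$ has infinite rank, although $\mathbb C[\Gamma]$ has a finite resolution by finitely generated projective bimodules. Thus in the finiteness statement, Hochschild dimension at most one cannot be relaxed to finite Hochschild dimension.
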